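\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{introinv}{Theorem~\ref{thm:braid}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:detect}}
\newtheorem*{introvan}{Theorem~\ref{thm:vanish}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\s}{\mathfrak s}
\newcommand{\HFG}{\widehat{HFG}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\wid}{\operatorname{width}}

\begin{document}

\title{Heegaard Floer homology and planarity of spatial graphs}
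\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and O'Donnol proved that the graph Floer chain complex of a transverse spatial graph is an isotopy invariant. We prove that it is invariant under a strictly coarser equivalence relation, generated by isotopy and by regluing along certain $2$-spheres, which we call tight. In particular, graph Floer homology does not detect planarity. We then show that this is the only ambiguity: when the components of the graph are strongly connected, an embedding has the Floer homology of a planar embedding if and only if it is obtained from that embedding by such regluings. For all other planar graphs the hat version vanishes on the planar embedding, and we determine exactly which embeddings have vanishing homology. It follows that graph Floer homology detects the planar embedding of every strongly $2$-connected graph that has one.
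\end{abstract}
\maketitle

\section{Introduction}

Knot Floer homology detects the unknot, by a theorem of P. Ozsv\'ath and Z. Szab\'o \cite{OS}. In \cite{HO}, S. Harvey and D. O'Donnol extended the combinatorial version of this theory to transverse spatial graphs. These are oriented spatial graphs in which a small disk at each vertex separates the incoming edges from the outgoing ones. To a grid diagram $g$ of a sinkless and sourceless transverse spatial graph $f:G\to S^3$ they assign a chain complex $C^-(g)$ over $R_V=\F[U_1,\dots,U_V]$, where $\F=\Z/2\Z$ and $V$ is the number of vertices. It has an absolute Maslov grading and a relative Alexander grading by the first homology of the exterior $E(f)$. Following \cite{HO}, we call this an RA bigrading. Their main theorem \cite[Theorem 4.22]{HO} says that the quasi-isomorphism class $QI^-(f)$ of this complex depends only on the isotopy class of $f$. The goal of this paper is to strengthen that theorem, and to prove that the stronger version has a converse at the planar embedding.

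Informally, a tight sphere is a $2$-sphere that passes through one vertex of the graph, along its disk, in such a way that the outgoing edges at that vertex start on the inside and every other intersection with the graph points from the inside to the outside. A braid move cuts $S^3$ along a tight sphere and reglues it by a pure braid. Precise definitions are in Section~\ref{sec:tight}. The meridians identify the groups $H_1(E(f))$ for all embeddings $f$ of $G$, so it makes sense to compare Alexander gradings.

\begin{introinv}
If two sinkless and sourceless transverse spatial graphs $f,f':G\to S^3$ are related by isotopies and braid moves, then $QI^-(f)=QI^-(f')$ as classes of RA bigraded $R_V$-module chain complexes.
\end{introinv}

Braid moves can change the isotopy class. In Example~\ref{ex:K4} we give infinitely many knotted embeddings of $K_4$ whose complexes agree with that of the planar embedding. Thus the direct analogue of unknot detection is false. Our main result is that braid moves account for the entire failure.

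\begin{intromain}
Let $f,p:G\to S^3$ be sinkless and sourceless transverse spatial graphs, with $p$ planar. If every component of $G$ is strongly connected, then the following are equivalent.
\begin{enumerate}
\item $f$ is related to $p$ by isotopies and braid moves.
\item $QI^-(f)=QI^-(p)$.
\item $\HFG(f)\cong\HFG(p)$ as relatively Alexander graded vector spaces.
\end{enumerate}
If some component of $G$ is not strongly connected, then $\HFG(p)=0$.
\end{intromain}

\begin{introcor}
Suppose that $G$ is strongly connected and remains so after deleting any one vertex. If $p$ is planar and $\HFG(f)\cong\HFG(p)$ as relatively Alexander graded vector spaces, then $f$ is isotopic to $p$.
\end{introcor}

The last case of Theorem~\ref{thm:main} is completed by a vanishing criterion. Call a $2$-sphere \textbf{coherent} if it misses the vertices and the graph crosses it at least once, always in the same direction.

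\begin{introvan}
Let $f$ be a sinkless and sourceless transverse spatial graph. Then $\HFG(f)=0$ if and only if $f$ has a coherent sphere.
\end{introvan}

Together, these results list all embeddings that have the hat homology of a planar one. The converse to Theorem~\ref{thm:braid} cannot hold for arbitrary pairs of embeddings, since braid moves do not change a knot and different knots can have the same knot Floer complex.

We prove Theorem~\ref{thm:braid} with grid diagrams in Section~\ref{sec:inv}. In Section~\ref{sec:sfh} we use sutured Floer homology to compute the width of $\HFG(f)$ in the direction of a directed cycle. Minimal width does not give a spanning disk disjoint from the graph. It gives two disks, which the graph may cross in opposite directions. In Section~\ref{sec:flat} we show that, in the absence of essential tight spheres, the planar structure of the graph allows these crossings to be removed. Section~\ref{sec:main} assembles the proof of Theorem~\ref{thm:main}.

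Several authors have developed the theory of \cite{HO}. Y. Bao \cite{Bao} gave a holomorphic version for bipartite graphs, using the work of A. Alishahi and E. Eftekhary \cite{AE}. K. Vance \cite{Vance} constructed a filtered version for balanced graphs, and W. Ballinger and G. Dunkerley \cite{BD} recently studied concordance invariants coming from these complexes. The closest result to ours is due to H. Kubota \cite{Kubota}. He proved that the hat version vanishes in the presence of a sink, a source, or a sphere meeting the graph once, and he used block-shaped grids to prove K\"unneth formulas for it. A tight sphere gives rise to a horizontal surface in the exterior, so the ungraded hat version of Theorem~\ref{thm:braid} also follows from the decomposition theorems of Y. Ni \cite{Ni} and A. Juh\'asz \cite{Ju08}. Section~\ref{sec:sfh} rests on work of Juh\'asz and D. Gabai. Tight cuts and braces come from the matching theory of L. Lov\'asz \cite{Lov}, and the use of spanning disks to recognize planarity goes back to \cite{Boh,RST,ST,Wu}. Y. Xie \cite{Xie} showed that the $\mathfrak{sl}(3)$ Khovanov module detects the planar theta graph. We are not aware of an earlier description of the embeddings that share their Floer homology with a general planar graph.

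\section{Tight Spheres and Braid Moves}\label{sec:tight}

In this section we pass from transverse spatial graphs to bipartite graphs and define braid moves. We work in the PL category, and all transverse spatial graphs are sinkless and sourceless.

\subsection{The Split Graph}

Let $f:G\to S^3$ be a transverse spatial graph. As in \cite{Bao}, replace each vertex by a white vertex carrying the incoming edges and a black vertex carrying the outgoing edges, joined by a short edge through the disk. The result is a bipartite graph $\Gamma\subset S^3$, the \textbf{split graph}, and the short edges form a perfect matching $\mu_0$. Equivalence classes of transverse embeddings of $G$ correspond to ambient isotopy classes of embeddings of $\Gamma$. We say that $f$ is \textbf{planar} if $\Gamma$ lies on an embedded sphere. By Mason's theorem \cite{Mason,RST}, any two planar embeddings of a graph are ambient isotopic.

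We orient every edge of $\Gamma$ from black to white. For a perfect matching $\mu$, let $\Gamma_\mu$ be the directed graph obtained by reversing the edges of $\mu$. Thus $\Gamma_{\mu_0}$ carries the orientation of $G$. The directed cycles of $\Gamma_\mu$ are called \textbf{$\mu$-alternating}. If $C$ is a subgraph, $\Gamma-C$ denotes the graph obtained by deleting the vertices of $C$.

A set $A$ of vertices is \textbf{closed} if it contains every neighbor of each of its white vertices. Let $\sigma(A)$ be the number of black vertices of $A$ minus the number of white ones. If $A$ is closed, then exactly $\sigma(A)$ edges of any perfect matching leave $A$. A closed set with $\sigma(A)=1$ is \textbf{tight}.

A connected graph is \textbf{matching covered} if every edge lies in a perfect matching. For a connected bipartite graph with a perfect matching $\mu$, this is equivalent to each of the following conditions \cite[Section 4.1]{LP}:
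\begin{itemize}
\item $\sigma(A)\geq1$ for every nonempty proper closed set $A$;
\item $\Gamma_\mu$ is strongly connected.
\end{itemize}
A matching covered graph with at least four vertices is $2$-connected.

Suppose that $\Gamma$ is matching covered and $A$ is tight, with complement $\bar A$. The first condition shows that $A$ and $\bar A$ induce connected subgraphs and that the contractions $\Gamma/A$ and $\Gamma/\bar A$ are matching covered. Perfect matchings of the two contractions that use the same edge of the cut combine to a perfect matching of $\Gamma$. Every alternating cycle $C$ of $\Gamma/\bar A$ has a \textbf{lift} to an alternating cycle of $\Gamma$. Indeed, if $C$ uses two edges $e_0,e_1$ of the cut, choose perfect matchings of $\Gamma/A$ containing $e_0$ and $e_1$ respectively, and complete $C$ by the cycle through $e_0,e_1$ in their symmetric difference.

An intersection of an edge with a co-oriented surface is \textbf{positive} if the edge crosses in the direction of the co-orientation.

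\begin{lemma}\label{lem:hall}
Let $\Gamma$ be matching covered. A closed connected surface that meets $\Gamma$, and does so only positively, meets every perfect matching.
\end{lemma}

\begin{proof}
The vertices on its negative side form a nonempty proper closed set $A$, and $\sigma(A)\geq1$.
\end{proof}

\subsection{Braid Moves}

\begin{definition}
A sphere $S$ transverse to $\Gamma$ is \textbf{tight} if it meets each edge at most once and the vertices on one side of it form a tight set. A \textbf{braid move} cuts $S^3$ along a tight sphere $S$ and reglues by an orientation-preserving homeomorphism of $S$ that fixes each point of $S\cap\Gamma$.
\end{definition}

Equivalently, $S$ is tight if it can be co-oriented so that all intersections are positive and exactly one lies on $\mu_0$. A ball $B$ is a \textbf{cone} if $(B,B\cap\Gamma)$ is the cone on $(\partial B,\partial B\cap\Gamma)$, with a vertex of $\Gamma$ as apex. Replacing either side of a tight sphere by a cone gives embeddings of $\Gamma/A$ and $\Gamma/\bar A$. We call these the \textbf{summands}, and we call $\Gamma$ a \textbf{sum} of them.

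\begin{example}\label{ex:K4}
Let $G$ be $K_4$ with edges $1\to2$, $1\to3$, $2\to3$, $2\to4$, $3\to4$ and $4\to1$. In the planar embedding, a sphere separating $\{1,2\}$ from $\{3,4\}$ becomes tight when it is pushed along the edge $4\to1$ to the vertex $1$. It cuts the cycle $1,3,2,4$ into two trivial $2$-string tangles. Braid moves turn this cycle into infinitely many different two-bridge knots.
\end{example}

\subsection{Panels}

A \textbf{panel} for a cycle of a spatial graph is a disk bounded by the cycle whose interior misses the graph. Suppose that two edges $e,e'$ with the same ends bound a panel. Then the graph is recovered from the graph with $e'$ deleted by \textbf{doubling} $e$, that is, by replacing it with two nearby parallel copies. Also, the graphs obtained by deleting $e$ and by deleting $e'$ are related by an isotopy supported near the panel. Doubling an edge preserves planarity.

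The next lemma is due to T. B\"ohme \cite{Boh}; see also \cite{RST}. We recall the proof, since the lemma is usually stated under the assumption that every cycle has a panel.

\begin{lemma}\label{lem:bohme}
Let $C_1,\dots,C_r$ be cycles with panels, any two of which are disjoint or meet in a path or a vertex. Then they have panels with disjoint interiors.
\end{lemma}

\begin{proof}
Suppose that the panels $\Delta_1,\dots,\Delta_{j-1}$ have disjoint interiors. In general position, the interior of $\Delta_j$ meets that of $\Delta_i$ in circles and in arcs with ends on $C_i\cap C_j$. Take a circle innermost on $\Delta_i$, or an outermost arc cutting off a half-disk of $\Delta_i$ along $C_i\cap C_j$. It determines subdisks of $\Delta_i$ and $\Delta_j$ with the same boundary. Replacing the second by a parallel copy of the first lowers the number of intersection curves.
\end{proof}

\section{Invariance of $HFG^-(f)$ under Braid Moves}\label{sec:inv}

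In this section we prove the following theorem. We use the notation of \cite{HO}. In particular, the differential of an $n\times n$ graph grid diagram counts empty rectangles containing no $X$, over the ring $R_n=\F[U_1,\dots,U_n]$.

\begin{theorem}\label{thm:braid}
If two sinkless and sourceless transverse spatial graphs $f,f':G\to S^3$ are related by isotopies and braid moves, then $QI^-(f)=QI^-(f')$ as classes of RA bigraded $R_V$-module chain complexes.
\end{theorem}

\subsection{Grid Diagrams in Block Form}

A saturated graph grid diagram is in \textbf{block form} if it is divided into four nonempty rectangular blocks so that the lower left block $\cE$ has no markings, and the upper right block $\cK$ has exactly one $O$ and at least one $X$. If the left blocks have $a$ columns, then counting $O$'s shows that the upper blocks have $a+1$ rows.

A \textbf{weighting} assigns to each marking an element of an abelian group $\mathbb A$ so that, in every row and column, the weights of the $X$'s add up to the weight of the $O$. This is the same as a homomorphism $H_1(E(f))\to\mathbb A$. By \cite[Lemma 4.13]{HO}, the induced Alexander grading satisfies
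\begin{equation}\label{eq:A}
A(\x)-A(\y)=\sum_X n_X(D)w(X)-\sum_O n_O(D)w(O)
\end{equation}
for any domain $D$ from $\x$ to $\y$, where $n_X$ and $n_O$ denote multiplicities.

\begin{lemma}\label{lem:block}
Let $g$ and $g'$ be weighted diagrams in block form with the same blocks, which differ only in the positions and weights of the $X$'s in $\cK$. Suppose that these $X$'s occupy the same set of rows, and the same set of columns, in both diagrams. Then $C^-(g)$ and $C^-(g')$ are chain homotopy equivalent as RA $(\mathbb A,\Z)$ bigraded $R_n$-module chain complexes.
\end{lemma}

\begin{proof}
We regard $\cE$ as a closed rectangle in the torus. Suppose that a generator has $j$ points in the interior of $\cK$. Of the $a$ horizontal circles interior to the upper blocks, $a-j$ then carry a point on one of the $a+1$ vertical circles that meet $\cE$. Hence the generator has $j+1$ points in $\cE$. Call it \textbf{critical} if $j=0$.

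Write $\partial^-=\partial_0+\partial_1$, where $\partial_0$ counts the rectangles contained in $\cE$. The complex defined by $\partial_0$ splits according to the points outside $\cE$. Each critical generator is a summand by itself, and the other summands are acyclic. To see the latter, filter such a summand by the area lying outside the strip between the two lowest occupied horizontal lines of $\cE$. The associated graded differential exchanges the points on these two lines, and so cancels the generators in pairs. Choose a homogeneous contraction $h$ of the acyclic summands, defined over $\F$ and equal to zero on critical generators. Each term of $h$ joins two generators connected by a unique domain in $\cE$. Both $\partial_0$ and $h$ are the same for $g$ and $g'$.

We claim that $h\partial_1$ is nilpotent. Give each square area $0$ in $\cE$, area $1/(a+1)$ in the upper left block, area $1/(n-a)$ in the lower right block, and area $1/((a+1)(n-a))$ in $\cK$. Every row and column has area one, so $\operatorname{area}(D)-\sum_On_O(D)$ depends only on the ends of a domain $D$. For the total domain of a term of $(h\partial_1)^k$, the Maslov gradings of the ends determine $\sum_O n_O(D)$, while the area grows at least linearly in $k$. This proves the claim.

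By the homological perturbation lemma, $C^-(g)$ is homotopy equivalent to the free module on the critical generators with differential
\[
\sum_{k\geq0}\pi\,\partial_1(h\partial_1)^k,
\]
where $\pi$ is the projection to this module. A term of this sum is a sequence of empty rectangles not contained in $\cE$, alternating with terms of $h$. Its total domain $D$ is nonnegative outside $\cE$, and the term is counted exactly when $D$ has multiplicity zero at every $X$.

Since $D$ joins critical generators, it has no corner in the interior of $\cK$. Its multiplicities on $\cK$ therefore have the form $u(\text{row})+v(\text{column})$. They are nonnegative, so they vanish at all the $X$'s of $\cK$ if and only if $\min u+\min v=0$, $u$ is minimal on each row containing such an $X$, and $v$ is minimal on each column containing one. This condition is the same for $g$ and $g'$. Hence the two reduced differentials are equal.

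The Maslov gradings agree because they depend only on the $O$'s. For a domain between critical generators, the contribution of the $X$'s in $\cK$ to \eqref{eq:A} depends only on the row sums and column sums of their weights. These are determined by the other weights, so the relative Alexander gradings agree as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:braid}}

Let $S$ be a tight sphere. Call its intersections with edges outside $\mu_0$ \textbf{ordinary}. The pure mapping class group of $(S,S\cap\Gamma)$ is a quotient of the pure braid group on the ordinary points. It is trivial if there are at most two of them, and in general it is generated by Dehn twists about curves enclosing two ordinary points. So we may assume that there are at least three ordinary points, and that the move is a twist about a curve enclosing the points on two edges $e,e'$. It is enough to treat one sign of the twist, since the other sign gives the inverse move.

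Draw $f$ with the tight side of $S$ at the upper left and the other side at the lower right. Arrange that the strands joining the two sides are nested L-shaped arcs, running right and then down, with their corners on $S$. We may choose the identification of $S$ so that $e,e'$ are the two innermost arcs and the twisting curve encloses the straight segment between their corners. Make both tangles rectilinear as in \cite[Proposition 3.3]{HO}. This gives a diagram $g$ in block form. The $O$ in $\cK$ is the vertex lying on $S$, and each ordinary point is an $X$ in $\cK$ whose row and column contain no other $X$.

Let $r$ be the lowest row of the upper blocks and $r'$ the row above it. Let $i<i'$ be the last two left columns and $c<c'$ the first two right columns. After adding jogs to $e$ and $e'$, we may assume that the markings in these two rows are
\[
O \text{ at }(r,i),\quad X\text{ at }(r,c),\qquad O\text{ at }(r',i'),\quad X\text{ at }(r',c').
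\]
The strands arrive from above in columns $i,i'$ and leave downward in columns $c,c'$, without crossing. Let $\bar g$ be obtained by exchanging the rows $r$ and $r'$. This introduces two crossings of the same sign between $e$ and $e'$, so $\bar g$ represents the result of the twist.

Let $r''$ be the row of a third ordinary point. Form $g^+$ from $g$ by deleting the $X$'s at $(r,c)$ and $(r',c')$ and adding $X$'s at
\[
(r,c'),\qquad (r',c),\qquad (r'',c),\qquad (r'',c').
\]
Give them the weights $w(e)$, $w(e')$, $w(e)-w(e')$ and $w(e')-w(e)$ in $\mathbb A=H_1(E(f))$, and mark as a vertex any $O$ that has become nonstandard. This is a weighting, and Lemma~\ref{lem:block} gives $C^-(g)\simeq C^-(g^+)$.

In $g^+$ the rows $r$ and $r'$ span the nested intervals $[i,c']\supset[i',c]$. Exchanging them is therefore a commutation. By \cite[Proposition 5.1]{HO}, the resulting diagram $\bar g^+$ has a complex quasi-isomorphic to $C^-(g^+)$. This quasi-isomorphism is $R_V$-linear and preserves the RA bigrading of the graph represented by $g^+$, hence also the induced $(\mathbb A,\Z)$ bigrading. Finally, Lemma~\ref{lem:block} gives $C^-(\bar g^+)\simeq C^-(\bar g)$. Together with isotopy invariance \cite[Theorem 4.22]{HO}, this completes the proof. \qed

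\section{Sutured Floer Homology and the Alexander Grading}\label{sec:sfh}

In this section we determine when $\HFG(f)$ vanishes and compute its width. Let $M=E(f)$. The sutures $\gamma$ of \cite{HO} are the meridians of all edges of $\Gamma$. Thus $R(\gamma)$ has one planar component for each vertex of $\Gamma$, and $(M,\gamma)$ is strongly balanced. We take $R_-(\gamma)$ to correspond to the black vertices; the results below are unchanged if the colors are exchanged. We use the following facts, with coefficients in $\F$.

\begin{enumerate}
\item[(S1)] $\HFG(f)\cong SFH(M,\gamma)$ as relatively $H_1(M)$ graded vector spaces, after reversing the sign of the grading \cite[Theorem 6.6]{HO}.
\item[(S2)] If $M$ is irreducible, then $SFH(M,\gamma)\neq0$ if and only if $(M,\gamma)$ is taut; see \cite[Proposition 9.18]{Ju06} and \cite[Theorem 1.4]{Ju08}.
\item[(S3)] If $f$ is a split union of $f_1$ and $f_2$, then $\HFG(f)\cong\HFG(f_1)\otimes\HFG(f_2)\otimes\F^2$, with $\F^2$ in a single Alexander grading; see \cite[Proposition 9.15]{Ju06} and \cite{Kubota}.
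\item[(S4)] Let $v_0$ be the standard vector field along $\partial M$ and $t$ a trivialization of $v_0^\perp$. Let $S$ be a decomposing surface with no closed components and no boundary circle inside $R(\gamma)$. Put $c(S,t)=\chi(S)+I(S)-r(S,t)$, where the index $I$ and the rotation number $r$ are as in \cite[Section 3]{Ju08}. If $SFH(M,\gamma,\s)\neq0$, then $\langle c_1(\s,t),[S]\rangle\geq c(S,t)$. This is the adjunction inequality of \cite{Ju10}. If decomposing along $S$ gives a taut manifold, then equality holds for some such $\s$ \cite[Theorems 1.3 and 1.4, Lemma 3.10]{Ju08}.
\item[(S5)] If $(M,\gamma)$ is taut, then every nonzero class in $H_2(M,\partial M)$ is represented by a groomed surface giving a taut decomposition \cite[Lemma 0.7]{Ga87}. As $R(\gamma)$ is planar, groomed means that $S\cap R(\gamma)$ consists of arcs and that each suture meets $\partial S$ in points of a single sign. Closed components are null-homologous in $(M,\partial M)$ and can be discarded without losing tautness \cite[Lemma 3.5]{Ga83}.
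\end{enumerate}

\subsection{Vanishing}

\begin{theorem}\label{thm:vanish}
Let $f$ be a sinkless and sourceless transverse spatial graph. Then $\HFG(f)=0$ if and only if $f$ has a coherent sphere.
\end{theorem}

\begin{proof}
A split union has a coherent sphere if and only if one of its parts does. By (S3) we may therefore assume that $M$ is irreducible, and by (S2) we must decide when it is taut. Let $N$ be the number of edges of $\Gamma$. Then $\chi(R_\pm)=2V-N$, and no component of $R_\pm$ is a disk.

Suppose that there is a coherent sphere, which the edges cross from inside to outside. If it meets $\Gamma$ once, then $R_+$ is compressible. Otherwise, add to it small spheres around the white vertices inside and the black vertices outside. These $V+1$ spheres meet each edge of $\Gamma$ once, positively. They give a surface in $M$ homologous to $R_+$, with no disk components and with Euler characteristic $\chi(R_+)+2$. So $(M,\gamma)$ is not taut.

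Now suppose that there is no coherent sphere. Then no sphere meets the directed graph $\Gamma_{\mu_0}$ in a nonempty set and always in the same direction, because such a sphere could be slid off $\mu_0$ to a coherent one. A compressing disk for $R_\pm$, capped off on the side that avoids $\mu_0$, would be a sphere of this kind. Hence $R_\pm$ is incompressible.

Let $T$ represent $[R_+]$ in $H_2(M,\gamma)$. Cap it off to a closed surface $\widehat T$ and discard the spheres that miss $\Gamma$. Each edge has algebraic intersection one with $\widehat T$. If there are $\nu$ negative intersection points, then there are $N+2\nu$ points in all, and $\Gamma_{\mu_0}$ crosses against the co-orientation at exactly $V+\nu$ of them. Every sphere in $\widehat T$ contains such a point. Therefore
\[
\chi(\widehat T\cap M)\leq 2(V+\nu)-(N+2\nu)=\chi(R_+).
\]
Thus $R_\pm$ is norm minimizing, and $(M,\gamma)$ is taut.
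\end{proof}

\subsection{The Width along an Alternating Cycle}

Assume that every component of $G$ is strongly connected. Every edge then lies on a directed cycle, so $\HFG(f)\neq0$ by Theorem~\ref{thm:vanish}. For an oriented cycle $C$ of $\Gamma$, linking with $C$ is a homomorphism $H_1(M)\to\Z$. Let $\wid_f(C)$ be the difference between its maximum and its minimum on the Alexander gradings that support $\HFG(f)$.

Let $\mu$ be any perfect matching and let $C$ be a $\mu$-alternating cycle, with either orientation. Consider the connected oriented surfaces $\Sigma$ bounded by $C$ whose interiors meet $\Gamma$ only positively. Define
\[
g_\mu(C)=\min_\Sigma\bigl(\operatorname{genus}(\Sigma)+|\operatorname{Int}\Sigma\cap\mu|\bigr).
\]

\begin{theorem}\label{thm:width}
If $C$ has length $2k$, then $\wid_f(C)=k-1+g_\mu(C)+g_\mu(-C)$.
\end{theorem}

\begin{proof}
Neither side changes when we remove a part of $f$ that is split from $C$, by (S3). So assume that $M$ is irreducible, and hence taut.

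Let $M^+$ be the exterior of $C\cup\mu$. Its boundary consists of a torus $T$ with $2k$ meridional sutures and of spheres with one suture each. Trivialize $v_0^\perp$ by the meridional direction on $T$ and arbitrarily on the spheres. We obtain $M$ from $M^+$ by drilling out arcs from $R_-(M^+)$ to $R_+(M^+)$. The trivialization extends over the product neighborhoods of these arcs, and so gives a trivialization $t$ for $M$.

Consider a decomposing surface $S$ whose boundary consists of a curve $\lambda$ running once along $C$, together with meridians oriented like the sutures. Say that $a$ of these meridians lie on edges of $\mu$ and $a'$ on other edges. By \cite[Lemma 3.9]{Ju08}, $I(\lambda)=-k$ and the meridians have index zero. Each meridian is parallel to the boundary of a disk in $R_+(M^+)$. It has the boundary orientation for an edge of $\mu$ and the opposite orientation otherwise, so its rotation number is $+1$ or $-1$ respectively. In $T$ we can isotope $\lambda$ to be transverse to the meridional direction, so $r(\lambda,t)=0$. Let $\widehat S$ be obtained by capping off the meridians and coning $\lambda$ to $C$. Then
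\begin{equation}\label{eq:c}
c(S,t)=\chi(S)-k-a+a'=\chi(\widehat S)-k-2a.
\end{equation}

Apply \eqref{eq:c} and (S4) to a surface realizing $g_\mu(C)$, and let $\alpha$ be its homology class. We get
\[
\langle c_1(\s,t),\alpha\rangle\geq1-k-2g_\mu(C)
\]
for every $\s$ in the support of $SFH(M,\gamma)$. On the other hand, the surface given by (S5) in the class $\alpha$ has the form just considered, since it meets the sutures on $C$ once and crosses no others. One component of $\widehat S$ is bounded by $C$. Each remaining component is closed and meets $\Gamma$ positively, so it meets $\mu$ by Lemma~\ref{lem:hall} and contributes at most zero to $\chi(\widehat S)-2a$. Hence $c(S,t)\leq1-k-2g_\mu(C)$, and (S4) gives
\[
\min_\s\langle c_1(\s,t),\alpha\rangle=1-k-2g_\mu(C).
\]
The same argument, with the same $t$, applies to $-C$. Since $c_1(\s,t)-c_1(\s',t)=2(\s-\s')$, adding the two formulas and using (S1) proves the theorem.
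\end{proof}

\section{Weakly Flat Embeddings}\label{sec:flat}

This section is purely topological. Let $\Gamma\subset S^3$ be a matching covered bipartite graph, and let $\Lambda$ be a possibly empty graph disjoint from it. Later $\Lambda$ will consist of other components of the split graph. \emph{Throughout this section all disks, spheres and cones are required to miss $\Lambda$.} Other balls may contain components of $\Lambda$. A summand of $\Gamma$ retains the part of $\Lambda$ on its side of the tight sphere.

\begin{definition}
A disk bounded by a $\mu$-alternating cycle is \textbf{$\mu$-positive} if its interior meets $\Gamma$ only positively and misses $\mu$. We call $\Gamma$ \textbf{weakly flat} if, for every perfect matching $\mu$, every $\mu$-alternating cycle bounds a $\mu$-positive disk in each of its two orientations. We call $\Gamma$ \textbf{prime} if every tight sphere bounds a cone on one side.
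\end{definition}

\begin{proposition}\label{prop:planar}
Suppose that $\Gamma$ is prime and weakly flat, and is planar as an abstract graph. Then its embedding is planar, and $\Gamma$ lies in a ball disjoint from $\Lambda$.
\end{proposition}

The proof occupies this section.

\subsection{Positive Disks}

\begin{lemma}\label{lem:swap}
Let $D$ be a $\mu$-positive disk. Let $\delta$ be a co-oriented disk with $\delta\cap D=\partial\delta\subset\operatorname{Int}D$, which meets $\Gamma$ only positively and misses $\mu$. Replacing the subdisk of $D$ bounded by $\partial\delta$ with $\delta$ gives a $\mu$-positive disk.
\end{lemma}

\begin{proof}
This is clear if the co-orientations are compatible. Otherwise $\delta$ and the subdisk form a co-oriented sphere, and Lemma~\ref{lem:hall} shows that $\delta$ misses $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:summand}
The summands of a weakly flat graph are weakly flat.
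\end{lemma}

\begin{proof}
Let $S$ be the tight sphere. Lift an alternating cycle of a summand to a $\mu$-alternating cycle of $\Gamma$, and let $D$ be a $\mu$-positive disk for the lift. Let $z$ be the point $S\cap\mu$. Then $D\cap S$ consists of circles and at most one arc, and the arc, if present, ends at $z$. If there are circles, one of them is innermost on a side that misses $z$, and Lemma~\ref{lem:swap} removes it. When no circles remain, the part of $D$ in the summand, together with the cone on the arc, is the required disk.
\end{proof}

Let $D$ and $D'$ be $\mu$-positive disks for $C$ and $-C$. Since $D+D'$ is a $2$-cycle, there is a locally constant function $\phi:S^3\smallsetminus(D\cup D')\to\Z$ that increases by one at each positive crossing of either disk.

\begin{lemma}\label{lem:level}
No edge that lies in a perfect matching of $\Gamma-C$ meets $D\cup D'$. The disks can be chosen so that, outside a thin regular neighborhood of $C$, they meet only in arcs. In that case each component $O$ of the exterior of $C\cup D\cup D'$ is a ball, and every edge meets $O$ in a connected set or not at all.
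\end{lemma}

\begin{proof}
An edge $bw$ of $\Gamma-C$ meets $D\cup D'$ in $\phi(w)-\phi(b)$ points. The sum of these numbers over a perfect matching of $\Gamma-C$ does not depend on the matching, and it is zero for $\mu$. This proves the first claim. Circles of $D\cap D'$ are removed by Lemma~\ref{lem:swap}. The exterior of $C\cup D$ is a ball, and we then cut it along disks, so every $O$ is a ball. An edge cannot return to $O$, because $\phi$ increases at each crossing.
\end{proof}

\subsection{Parallel Edges}

\begin{lemma}\label{lem:bigon}
If $\Gamma$ is prime and weakly flat, then any two edges $e,e'$ with the same ends bound a panel.
\end{lemma}

\begin{proof}
Let $b$ and $w$ be the black and white ends, let $C=e\cup e'$, and choose $\mu$ containing $e$. A regular neighborhood $N$ of $C$ consists of cones $N_b,N_w$ and two tubes. Let $T_b,T_w$ be the corresponding annuli in $\partial N$. Choose $D,D'$ as in Lemma~\ref{lem:level}, disjoint along the tubes, and regard them as meridian disks of the exterior of $N$. Among all such choices, including that of $N$, minimize the number of arcs in $D\cap D'$.

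Suppose that there are arcs. Choose an outermost half-disk $\Delta'\subset D'$, cut off by an arc $a$, that runs along no tube if possible. If this is not possible, then all arcs join $T_b$ to $T_w$, and $\Delta'$ runs along one tube. Let $\Delta$ be the half-disk of $D$ cut off by $a$ that runs along the same tubes as $\Delta'$. The boundary of $\Delta\cup\Delta'$ bounds a disk $\beta\subset\partial N$, and $\Delta\cup\Delta'\cup\beta$ bounds a ball $Q$ in the exterior of $N$.

If $\Delta'$ misses $\Gamma$, or if exactly one of $\Delta,\Delta'$ is co-oriented out of $Q$, then replacing $\Delta$ by a parallel copy of $\Delta'$ gives a $\mu$-positive disk with fewer arcs. So $\Delta'$ meets $\Gamma$, and after exchanging the colors if necessary, both half-disks are co-oriented out of $Q$. The disk $\beta$ must meet $T_b$, since otherwise $\partial Q$ would contradict Lemma~\ref{lem:hall}. If there are no arcs, we instead put $\Delta=D$ and $\Delta'=D'$, let $Q$ be the region out of which both are co-oriented, and let $\beta$ be the annulus $Q\cap\partial N$.

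In either case, let $B$ be the union of $Q$, $N_b$ and the tubes met by $\beta$, pulled slightly away from $N_w$. This is a ball. Every edge crossing $\partial B$ does so outward, and $e$ is the only edge of $\mu$ that crosses it. Hence $\partial B$ is tight, and one of its sides is a cone.

Suppose that the outside of $B$ is a cone. The arc $C\cap B$ is parallel, within $N$, to an arc of $\partial B$ that runs over $T_b\smallsetminus\beta$ and avoids the other edges. Coning this arc on the outside gives a panel.

Suppose that $B$ is a cone. Thicken it slightly and use it in place of $N_b$. Replace $D$ and $D'$ by the components of $D\smallsetminus B$ and $D'\smallsetminus B$ that meet $T_w$, coned off in $B$. These are again $\mu$-positive disks. Indeed, $D\cap Q=\Delta$, and by our choice of $\Delta'$ every component of $D'\cap Q$ meets $T_b$, so each of the two components meets $\partial B$ in a single arc. If there were no arcs, the new $D$ is a panel. Otherwise the number of arcs has not increased, and $a$ has either disappeared or now cuts off a half-disk of $D'$ that misses $\Gamma$. Both possibilities contradict minimality.
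\end{proof}

Deleting $e'$ leaves a graph that is matching covered and weakly flat. It is also prime, since we can restore $e'$ by doubling $e$. Hence it is enough to prove Proposition~\ref{prop:planar} when $\Gamma$ is simple. The case of a single edge is trivial, so from now on $\Gamma$ is simple with at least four vertices.

\subsection{Planar Braces}

Consider the sets of at least three vertices that are tight or have tight complement. The complement of one white vertex is such a set. Choose a minimal one, $A$. After exchanging the colors if necessary, $A$ is tight. Let $K$ be the simple graph underlying $\Gamma/\bar A$, and let $w_*$ be its contracted white vertex. Then $K$ is planar and matching covered. The minimality of $A$ says that $K$ is a \textbf{brace}:
\begin{equation}\label{eq:brace}
\text{a closed set of $K$ that contains a white vertex and omits a black one has }\sigma\geq2.
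\end{equation}
Until the last subsection we assume $|A|>3$, so that $K$ has at least six vertices. Fix a drawing of $K$ on the sphere, and identify each face with its boundary cycle.

\begin{lemma}\label{lem:brace}
The graph $K$ is $3$-connected. Let $F$ and $F'$ be distinct faces that meet.
\begin{enumerate}
\item A vertex not on $F$ has at most one neighbor on $F$.
\item No edge joins $F-F'$ to $F'-F$.
\item $K-F-F'$ is connected.
\item $K-F$ is matching covered and $2$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:brace} to a white vertex with its neighbors, and arguing symmetrically for black vertices, shows that all degrees are at least three. Let $Z$ be a separating set with $|Z|\leq3$, and suppose that $K-Z$ has two components with more than one vertex. Let $P$ be one of them. By \eqref{eq:brace}, $\sigma(P)$ plus the number of black vertices of $Z$ is at least two. Symmetrically, $-\sigma(P)$ plus the number of white vertices of $Z$ is at least two. This gives $|Z|\geq4$, a contradiction. So $Z$ consists of three vertices of one color, and every component but at most one is a single vertex adjacent to all of $Z$.

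In particular $K$ is $3$-connected. Its faces are therefore induced cycles whose deletion leaves a connected graph, and two faces meet in at most a vertex or an edge. We also obtain the following. \emph{If a simple closed curve passes through exactly three vertices, crosses no edge, and has vertices on both sides, then the three vertices have the same color and one side contains exactly one vertex.} Here a second vertex on that side is excluded by the nonplanarity of $K_{3,3}$.

For (1), suppose that $y$ has neighbors $u,u'$ on $F$. The curve through $u,y,u'$ and the face $F$ has vertices on both sides, yet its three vertices do not have the same color.

For (2), let $uu'$ be such an edge and let $v\in F\cap F'$. Draw a curve through $F$ from $v$ to $u$, along the edge, and through $F'$ back to $v$. One side has no vertices, so $v,u,u'$ form a triangle. This is impossible in a bipartite graph.

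For (3), we first show that any third face $F''$ meets $F\cup F'$ in a connected set or not at all. If not, then $F''$ misses $F\cap F'$ and contains vertices $u\in F$ and $u'\in F'$. Draw a curve through the three faces and the vertices $v,u,u'$. Since there are no triangles, both sides contain vertices. So $v,u,u'$ have the same color and one side contains a single vertex. That vertex lies on all three faces, a contradiction. Now order the edges leaving $F\cup F'$ cyclically. Consecutive ones lie on a face $F''$, and the path $F''-F-F'$ joins their outer ends. This proves (3).

For (4), the graph $K-F$ is connected and has equally many vertices of each color. If it is not matching covered, then by Hall's theorem and the criterion in Section~\ref{sec:tight} it has a nonempty proper closed set $P$ with $\sigma(P)\leq0$. Pass to a component of $P$ with $\sigma\leq0$. Then add to it all components of its complement except one component $Q$ with $\sigma(Q)\geq0$. We may thus assume that $P$ and its complement $Q$ are both connected.

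By planarity, the neighbors of $P$ and of $Q$ on $F$ lie in two arcs of $F$ with disjoint interiors. Let $I$ be the shortest subpath of the first arc that contains all black neighbors of $P$ on $F$; it may be empty. Its white vertices are interior to that arc, so they have no neighbors in $Q$. Hence $P\cup I$ is closed in $K$ and $\sigma(P\cup I)\leq1$. It contains a white vertex of $P$ and omits a black vertex of $Q$, contradicting \eqref{eq:brace}. Finally, (1) and the bound on degrees show that $K-F$ has at least four vertices, so it is $2$-connected.
\end{proof}

By (4), every face is an alternating cycle of $K$. Call a face \textbf{interior} if it does not contain $w_*$. An interior face is a cycle of $\Gamma$, and by (1) it contains at most one neighbor of $w_*$. For any face $F$, fix a lift $\widetilde F$ to $\Gamma$, with $\widetilde F=F$ if $F$ is interior.

\begin{lemma}\label{lem:ball}
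For each face $F$ there is a ball $B_F$ containing $\widetilde F$ in its interior and no vertex of $A-F$. An edge with both ends outside $B_F$ misses it, and an edge with one end outside crosses $\partial B_F$ once.

If $F$ is interior, then an edge with both ends in $B_F$ lies in $B_F$. The set $X_F$ of vertices in $B_F$ that are not on $F$ lies in $\bar A$. It is empty unless $F$ contains a neighbor $b$ of $w_*$, and in that case $X_F\cup\{b\}$ is tight.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:level} to $\widetilde F$, using a matching $\mu$ for which it is alternating. By Lemma~\ref{lem:brace}(4), $A-F$ induces a connected subgraph, all of whose edges lie in perfect matchings of $\Gamma-\widetilde F$. So it lies in one ball $O$. Let $B_F$ be the closure of the complement of $O$. This proves the first paragraph.

Now let $F$ be interior, and normalize $\phi$ to be zero on $O$. The only edge of $\Gamma_\mu$ from $\bar A$ to $A$ is the edge of $\mu$ in the cut, and it ends in $A-F$. From each vertex $y\in\bar A$ there is therefore a directed path to $A-F$ that avoids $F$. Along it $\phi$ is nondecreasing. Hence $\phi(y)\leq0$, with equality exactly when $y\in O$. So $X_F$ is the set of vertices of $\bar A$ at which $\phi<0$, and it is a union of edges of $\mu$.

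An edge ending at a white vertex of $X_F$ has $\phi<0$ along it. It therefore lies in $B_F$, and it starts in $X_F$ or at $b$. Thus $X_F\cup\{b\}$ is tight. If there is no $b$, then $X_F$ is closed with $\sigma=0$, so it is empty. No black vertex of $X_F$ is adjacent to $F$, because $A$ is closed. Since $F$ is induced, we have accounted for all edges with both ends in $B_F$.
\end{proof}

\subsection{Panels for the Interior Faces}

Fix an interior face $F$, and write $B=B_F$, $S=\partial B$ and $X=X_F$. Let $b$ be the neighbor of $w_*$ on $F$ if there is one, and any vertex of $F$ otherwise. A \textbf{leg} is an edge not on $F$ with an end on $F$.

\begin{lemma}\label{lem:wall}
Let $F'$ be another face that meets $F$ and does not contain $b$. There is a properly embedded disk $W\subset B$ separating $F\cap F'$ from $F-F'$ and $X$. It meets each of the two edges of $F$ leaving $F\cap F'$ once. Its other intersections with $\Gamma$ lie on legs at $F\cap F'$ that do not belong to $F'$, with at most one on each.
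\end{lemma}

\begin{proof}
Write $B'=B_{F'}$ and $S'=\partial B'$, with $S'$ transverse to $S$. If $F'$ is interior, put $H=\Gamma-X_{F'}$. Otherwise let $H$ be the union of $\widetilde F'$ and the subgraph induced by $A$. In this second case $F$ contains no neighbor of $w_*$, by Lemma~\ref{lem:brace}(2), so $X$ is empty. Divide the vertices of $H$ into
\[
V_{11}=F\cap F',\qquad V_{10}=(F-F')\cup X,\qquad V_{01}=\widetilde F'-F,
\]
and the remainder $V_{00}$. We claim that the two indices record membership in $B$ and $B'$, that each class induces a connected subgraph, and that $H$ contains every edge of $\Gamma$ that meets $B$.

If $F'$ is not interior, this follows at once from Lemmas~\ref{lem:brace} and~\ref{lem:ball}. Suppose that $F'$ is interior. The vertex $w_*$ has a neighbor $b''$ on neither face. Choose a perfect matching $\mu$ containing an edge from $b''$ to $\bar A$. Both $X$ and $X_{F'}$ are then unions of edges of $\mu$. Their white vertices have at most one neighbor outside them, lying on $F-F'$ and on $F'-F$ respectively. So $X\cap X_{F'}$ is closed with $\sigma=0$, hence empty, and no edge joins $X_{F'}$ to $F\cup X$. Moreover, an edge of $\Gamma_\mu$ entering $X$ or $X_{F'}$ starts in $A$. Every other vertex of $\bar A$ is therefore joined to $b''$ by a directed path that stays in $\bar A\smallsetminus(X\cup X_{F'})$ until its last step. With Lemma~\ref{lem:brace}(3), this proves the claim.

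By Lemma~\ref{lem:ball}, the subgraphs induced by the four classes miss $S\cup S'$, and every edge of $H$ crosses each sphere at most once. By Lemma~\ref{lem:brace}(2), no edge joins $V_{10}$ to $V_{01}$. Since $F-F'$ and $F'-F$ each have at least two vertices, all of degree at least three, both $V_{10}$ and $V_{01}$ are joined to $V_{00}$ by edges of $H$.

The cycle $F$ crosses $S'$ twice. Both points lie in the same component $W_0$ of $S'\cap B$, because each component separates $B$. Choose an edge from $V_{01}$ to $V_{00}$, crossing $S'$ at a point $y$ outside $B$. The complement of $W_0$ in $S'$ consists of disks $\Delta_0,\dots,\Delta_r$, numbered so that $y\in\Delta_0$. Choose an edge of $F'$ from $V_{11}$ to $V_{01}$, crossing $S$ at $x$. Let $\delta_j\subset S$ be the disk bounded by $\partial\Delta_j$ that does not contain $x$.

The four induced subgraphs, the cycle $F$ and the two chosen edges form a connected spanning subgraph of $H$. For $j\geq1$ it misses the mod $2$ cycle $\delta_j\cup\Delta_j$. Thus every edge of $H$ meets this cycle an even number of times; that is, it meets $\delta_j$ if and only if it meets $\Delta_j$. Only edges from $V_{11}$ to $V_{00}$ can do so. Since the $\Delta_j$ are disjoint from one another and from $W_0$, each edge meets at most one of $W_0,\delta_1,\dots,\delta_r$.

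The same spanning subgraph meets $\delta_0\cup\Delta_0$ only at $y$. So an edge from $V_{10}$ to $V_{00}$ meets $\delta_0$. It meets no $\delta_j$ with $j\geq1$, and hence none of these disks contains $\partial\Delta_0$. We can therefore cap off $W_0$ with $\delta_1,\dots,\delta_r$, pushed into $B$ with the inner ones pushed deeper. The result is the required disk $W$.
\end{proof}

\begin{lemma}\label{lem:panel}
Every interior face has a panel.
\end{lemma}

\begin{proof}
Write $F=v_0v_1\cdots v_m$ with $v_0=v_m=b$, so that $m\geq4$. Collapse the closure of $S^3\smallsetminus B$ to a vertex $h$, obtaining a spatial graph $\cW$ in $S^3$. The legs at $v_1,\dots,v_{m-1}$ now end at $h$. A panel through $h$ amounts to a disk in $B$ that meets $S$ in an arc.

\emph{Step 1: legs at one vertex.} Two consecutive legs at $v_i$, where $0<i<m$, lie on a face $F'$ with $F\cap F'=\{v_i\}$. The disk of Lemma~\ref{lem:wall} cuts off a ball of $B$ that contains only the vertex $v_i$ and is bounded by a tight sphere. By primeness this ball is a cone. It meets $S$ in a disk containing the points at which the two legs leave $B$. Coning an arc between these points gives a panel for the two legs in $\cW$.

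It follows that $\cW$ is obtained, by repeatedly doubling legs, from a graph $\cW'$ with one leg at each of $v_1,\dots,v_{m-1}$. Up to isotopy, $\cW'$ does not depend on which legs are kept. For $1\leq i\leq m-2$, apply Lemma~\ref{lem:wall} to the other face containing the edge $v_iv_{i+1}$, and keep the two legs of that face. We obtain a disk $W_i\subset B$ that cuts off a ball $U_i$ containing $v_i$ and $v_{i+1}$. It meets $\cW'$ once on $v_{i-1}v_i$, once on $v_{i+1}v_{i+2}$, and nowhere else. Primeness still applies to balls in $B$ around a single vertex $v_i$, since the deleted legs can be restored by doubling.

\emph{Step 2: the triangles $hv_iv_{i+1}$.} Fix $i$ with $1\leq i\leq m-2$. At least one of $W_{i-1}$ and $W_{i+1}$ is defined; call it $W'$. It meets $\cW'$ at a point $q\in U_i$ on the edge $v_iv_{i+1}$, and at a point $q'\notin U_i$. Choose $W_i$, with the properties above, to meet $W'$ in as few curves as possible.

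There are no circles. For a circle innermost on $W'$, the two subdisks it bounds form a sphere in $B$. Each vertex of $F$ is joined to $S$ by a path that avoids the edges of $F$, and so lies outside this sphere. The sphere meets only edges of $F$, each at most once. It therefore misses the graph, and exchanging the subdisks would simplify $W_i$.

Also, every outermost half-disk of $W'$ contains $q$ or $q'$. Otherwise we could boundary-compress $W_i$ along it. The cycle $F$ meets each of the two resulting disks an even number of times, so one of them has both intersection points and would be a simpler choice for $W_i$.

The disks do meet, since $q\in U_i$ and $q'\notin U_i$. So there are at least two outermost half-disks, and one of them, $Y$, contains $q$ but not $q'$. It lies in $U_i$ and divides $U_i$ into two balls, containing $v_i$ and $v_{i+1}$ respectively. Both are cones by primeness. The boundary of $Y$ meets the disk $U_i\cap S$ in a single arc. Choose an arc in $U_i\cap S$ that joins the two legs and crosses $\partial Y$ once, and join the crossing point to $q$ by an arc in $Y$. Coning these arcs in the two balls gives a panel for the triangle $hv_iv_{i+1}$.

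\emph{Step 3: the last vertex.} By Lemma~\ref{lem:bohme}, these triangles have panels with disjoint interiors. Their union gives a disk $\Phi\subset B$ that meets $S$ in an arc and contains the path $P=v_1\cdots v_{m-1}$ and its legs. Restore the deleted legs inside a thin regular neighborhood of $\Phi$, and remove this neighborhood from $B$. What remains is a ball $B_1$ with vertex set $X\cup\{b\}$, whose boundary is a tight sphere for $\Gamma$. Its outside contains more than one vertex, so $B_1$ is a cone.

Extending $\Phi$ by a collar beyond $P$ shows that the arc of $F$ outside $B_1$ is parallel to an arc of $\partial B_1$, across a disk that otherwise misses $\Gamma$. Coning this arc in $B_1$ completes a panel for $F$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:planar}}

If $|A|>3$, then by Lemmas~\ref{lem:panel} and~\ref{lem:bohme} the interior faces have panels with disjoint interiors. Since $K-w_*$ is $2$-connected, their union is a disk $\Delta$. It contains the subgraph induced by $A$, and the neighbors of $w_*$ lie on its boundary. If $|A|=3$, this subgraph is a path, and we take a thin disk $\Delta$ with the path in its boundary.

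In both cases the boundary of a regular neighborhood of $\Delta$ is a tight sphere. Its inside contains at least three vertices, so its outside is a cone. Hence $\Lambda$ is empty. Extend $\Delta$ to a properly embedded disk in the neighborhood that contains the initial segments of the edges leaving $A$. Coning its boundary on the outside gives a sphere containing $\Gamma$. \qed

\section{Graphs with the Floer Homology of a Planar Graph}\label{sec:main}

We can now prove the converse to Theorem~\ref{thm:braid}.

\begin{theorem}\label{thm:main}
Let $f,p:G\to S^3$ be sinkless and sourceless transverse spatial graphs, with $p$ planar. If every component of $G$ is strongly connected, then the following are equivalent.
\begin{enumerate}
\item $f$ is related to $p$ by isotopies and braid moves.
\item $QI^-(f)=QI^-(p)$.
\item $\HFG(f)\cong\HFG(p)$ as relatively Alexander graded vector spaces.
\end{enumerate}
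If some component of $G$ is not strongly connected, then $\HFG(p)=0$.
\end{theorem}

\begin{proof}
Suppose first that some component is not strongly connected. It then has a minimal edge cut whose edges all point the same way. The dual closed curve in the planar embedding, capped off on both sides, is a coherent sphere. So $\HFG(p)=0$ by Theorem~\ref{thm:vanish}.

Now let all components be strongly connected. Theorem~\ref{thm:braid} shows that (1) implies (2), and (2) implies (3) by setting the variables $U_1,\dots,U_V$ to zero \cite[Lemma 4.26]{HO}.

Assume (3). Every cycle has a panel in the planar embedding. By Theorem~\ref{thm:width}, an alternating cycle $C$ of length $2k$ therefore has $\wid_f(C)=\wid_p(C)=k-1$. Applying the same theorem to $f$ gives $g_\mu(C)=g_\mu(-C)=0$ whenever $C$ is $\mu$-alternating. So $C$ bounds $\mu$-positive disks in both orientations. The first claim of Lemma~\ref{lem:level}, whose proof does not use connectedness, shows that these disks miss the other components of the split graph.

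Let $\Gamma$ be one component, and let $\Lambda$ be the union of the other components that cannot be separated from it by a sphere. Then $\Gamma$ is weakly flat in the sense of Section~\ref{sec:flat}, and the exterior $M$ of $\Gamma\cup\Lambda$ is irreducible. If $\Gamma$ is not prime, split it along a tight sphere neither side of which is a cone, and continue with the summands.

This process terminates. The spheres used can be taken to be disjoint in the original embedding. They meet $M$ in surfaces with boundary in $\gamma$, which are incompressible by Lemma~\ref{lem:hall}. None is parallel into $\gamma$, and no two are parallel in $(M,\gamma)$, since none bounds a cone when it is used. The number of such surfaces is bounded by Haken finiteness \cite[Proposition V.1.6]{JS}.

The prime summands are weakly flat by Lemma~\ref{lem:summand}, and they are abstractly planar because they are contractions of $\Gamma$. By Proposition~\ref{prop:planar}, each is planar and is separated by a sphere from its part of $\Lambda$. Such a sphere survives in the original embedding, so $\Lambda$ is empty. Thus the components of $f$ lie in disjoint balls, as do those of $p$, and each is an iterated sum of planar graphs.

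It remains to relate such a sum to the planar embedding by braid moves. We use induction on the number of summands. Let $\Gamma$ be a sum of $\Gamma_1$ and $\Gamma_2$, each of which is related to its planar embedding. A tight sphere of $\Gamma_i$ misses a small cone about the contracted vertex, so each braid move on $\Gamma_i$ can be performed on $\Gamma$. We may therefore assume that $\Gamma_1$ and $\Gamma_2$ are planar. Both sides of the cut are connected, so in the planar embedding of $\Gamma$ the same cut is realized by a tight sphere with planar summands. By Mason's theorem these summands are isotopic to $\Gamma_1$ and $\Gamma_2$. The two sums then differ only in the gluing map, that is, by a braid move.
\end{proof}

\begin{corollary}\label{cor:detect}
Suppose that $G$ is strongly connected and remains so after deleting any one vertex. If $p$ is planar and $\HFG(f)\cong\HFG(p)$ as relatively Alexander graded vector spaces, then $f$ is isotopic to $p$.
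\end{corollary}

\begin{proof}
Let $A$ be a tight set of $\Gamma$, and let $v$ be the vertex of $G$ whose short edge leaves $A$. If $A$ and $\bar A$ both had more than one vertex, they would divide the remaining vertices of $G$ into two nonempty sets with no edge directed from the second to the first. This is excluded by hypothesis. So for every tight sphere, one summand has only two vertices.

By the proof of Theorem~\ref{thm:main}, $f$ is an iterated sum of planar graphs. A planar graph with two vertices is the union of two cones, so summing with it does not change the isotopy class. By induction $f$ is planar, and it is isotopic to $p$ by Mason's theorem.
\end{proof}

Example~\ref{ex:K4} shows that the hypothesis on deleting a vertex cannot be dropped, even if $\HFG$ is replaced by $QI^-$.

\end{document}
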